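\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}

\title[Hard inclusions up to the incompressible limit]{Sharp stress concentration between hard inclusions up to the incompressible limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
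We determine the order of the stress, and of all its derivatives, between two hard convex inclusions at distance $\eps$, uniformly in the Poisson ratio $\nu\in[0,1/2)$ of the matrix. No symmetry is assumed. With $\chi=1-2\nu$, the maximal stress has exact order $(\eps(\eps+\chi))^{-1/2}$ in the plane. In three dimensions there are three regimes, separated by $\eps\approx\chi$ and $\eps\approx\chi^2$, and a further logarithm appears exactly when the principal directions of the two surfaces are not aligned. Our bounds grow only factorially with the order of the derivative. As a consequence, a Galerkin boundary integral method in three dimensions needs a number of unknowns that is polylogarithmic in the distance and the accuracy, and independent of the Poisson ratio.
\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\mathbb R^d$, $d\ge2$, be a bounded smooth domain. Take two fixed convex bodies with real analytic boundaries, compactly contained in $D$ and touching at the origin, and move them apart by $\pm\frac\eps2e_d$. This gives the inclusions $D_1,D_2$ and the matrix $\Omega=D\setminus\overline{D_1\cup D_2}$. Near the origin, $\partial D_i$ is a graph $x_d=h_i(x')$, with
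\[
h_1=\tfrac\eps2+\tfrac12x'\cdot K_1x'+O(|x'|^3),\qquad h_2=-\tfrac\eps2-\tfrac12x'\cdot K_2x'+O(|x'|^3).
\]
We assume that $K:=K_1+K_2$ is positive definite, and we write
\[
\delta=h_1-h_2\approx\eps+|x'|^2,\qquad \Omega_r=\{|x'|<r,\ h_2<x_d<h_1\}.
\]
The displacement $u\in H^1(D;\mathbb R^d)$ and the stress $\sigma=2\mu e(u)+\lambda(\dv u)I$ satisfy
\begin{equation}\label{main}
\begin{cases}
\nabla\cdot\sigma=0&\text{in }\Omega,\\
e(u)=0&\text{in }D_1\cup D_2,\\
\int_{\partial D_i}\sigma\vec n\cdot\phi=0&\text{for }i=1,2\text{ and all rigid motions }\phi,\\
u=\varphi&\text{on }\partial D.
\end{cases}
\end{equation}

The study of this geometry was prompted by the computations of Babu\v ska et al.\ \cite{BASL}. For inclusions with finite moduli, Li and Vogelius \cite{LV} and Li and Nirenberg \cite{LN} proved that the gradient stays bounded as $\eps\to0$, and Dong and Xu \cite{DX} treated higher derivatives. For hard inclusions, Bao, Li and Li \cite{BLL1,BLL2} bounded $\nabla u$ by $C\eps^{-1/2}$ if $d=2$ and by $C(\eps|\log\eps|)^{-1}$ if $d=3$. Lower bounds and asymptotics are given in \cite{KY,L,LX}. Dong, Li, Teng and Zhang \cite{DLTZ} extended the upper bounds to derivatives of every fixed order, and proved them sharp under symmetry assumptions. Their purpose was to make reliable computation possible, and finite elements with an $\eps$-independent algebraic rate have since been constructed in \cite{LLLZ}. For cavities and related problems, see \cite{LZ} and the survey \cite{DY}.

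In these results the Lam\'e constants of the matrix are fixed, and the estimates give no control as $\lambda/\mu\to\infty$. This leaves out filled rubber, where $\lambda/\mu$ is in the thousands and failure starts from hydrostatic tension near and between particles \cite{GP}. The limiting Stokes problem has been studied separately \cite{AKKY,LX2,DLTZ2}. For axisymmetric opening of a thin layer, Movchan, Rebrov and Rodin \cite{MRR} described the transition to incompressibility by formal asymptotics. We know of no estimate for \eqref{main} that is sharp in both $\eps$ and $\lambda$. This paper provides one, which also controls the dependence on the order of differentiation.

Let $\mu>0$ and $\lambda\ge0$, and put
\[
\chi=\frac{\mu}{\lambda+\mu}\in(0,1],\qquad p=\chi^{-1}\dv u .
\]
In three dimensions and in plane strain, $\chi=1-2\nu$, where $\nu$ is the Poisson ratio. In $\Omega$ we have
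\begin{equation}\label{sys}
\Delta u+\nabla p=0,\qquad \dv u=\chi p,\qquad \sigma=\mu\big(2e(u)+(1-\chi)pI\big).
\end{equation}
We measure the datum by
\[
\|\varphi\|_\chi=\|\varphi\|_{H^{1/2}(\partial D)}+\chi^{-1}\Big|\int_{\partial D}\varphi\cdot\vec n\Big| .
\]
The last term equals $|\int_\Omega p|$, so it cannot be omitted.

The answer involves three numbers, the stiffnesses of the neck against opening, sliding and rolling. With $s=\eps+|y|^2$ and integrals over the unit ball of $\mathbb R^{d-1}$, they are
\[
k_V=\int\frac{dy}{s(s+\chi)},\qquad k_W=\int\frac{dy}{s},\qquad k_\omega=\int\frac{dy}{s+\chi}.
\]
Up to constant factors,
\[
\begin{array}{c|ccc}
&k_V&k_W&k_\omega\\ \hline
d=2&\eps^{-1/2}(\eps+\chi)^{-1}&\eps^{-1/2}&(\eps+\chi)^{-1/2}\\[2pt]
d=3&(\eps+\chi)^{-1}\log(2+\chi/\eps)&|\log\eps|&\log\big(2+(\eps+\chi)^{-1}\big)
\end{array}
\]
and $k_W\approx k_\omega\approx1$ for $d\ge4$. Set
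\[
\gamma=k_\omega\quad\text{if }d=3\text{ and }K_1K_2\ne K_2K_1,\qquad \gamma=1\quad\text{otherwise},
\]
and define
\begin{align*}
\cS(x')&=\frac1{\delta(\delta+\chi)}\Big(\frac{\gamma}{k_V}+\frac{\sqrt\delta}{k_\omega}+\delta\Big)+\frac1{k_W\delta}+\frac1{\sqrt\delta},\\
\cR&=\frac1{\eps(\eps+\chi)}\Big(\frac\gamma{k_V}+\frac{\sqrt\eps}{k_\omega}\Big).
\end{align*}

\begin{theorem}\label{thm1}
There are $R,\eps_0,C>0$, depending only on $D$ and the two bodies, such that for all $0<\eps<\eps_0$, $0<\chi\le1$ and $m\ge0$, the solution of \eqref{main} satisfies
\begin{equation}\label{est1}
|\nabla^{m+1}u(x)|+|\nabla^mp(x)|\le C^{m+1}m!\,\delta(x')^{-m/2}\,\cS(x')\,\|\varphi\|_\chi,\qquad x\in\Omega_R .
\end{equation}
If $d=2$ or $3$, then also $|\nabla u|\le C(\eps k_W)^{-1}\|\varphi\|_\chi$ in $\Omega_R$.
\end{theorem}

\begin{theorem}\label{thm2}
For each $m\ge0$ there are $C_m,\eps_m>0$ such that, for all $0<\eps<\eps_m$ and $0<\chi\le1$,
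\[
C_m^{-1}\,\eps^{-m/2}\cR\le\sup_{\|\varphi\|_\chi\le1}\mu^{-1}\|\nabla^m\sigma\|_{L^\infty(\Omega_R)}\le C_m\,\eps^{-m/2}\cR .
\]
\end{theorem}

Inserting the table, and separating the cases $\eps\le\chi^{3/2}$ and $\eps>\chi^{3/2}$ when $d=3$, we find
\begin{equation}\label{rates}
\cR\approx\frac1{\sqrt{\eps(\eps+\chi)}}\quad(d=2),\qquad
\cR\approx\frac1{\eps|\log\eps|}\Big(\gamma+\frac{\sqrt\eps}{\eps+\chi}\Big)\quad(d=3).
\end{equation}

\begin{remark}
For two balls in $\mathbb R^3$, the maximal stress is therefore of order
\[
\frac1{\eps^{3/2}|\log\eps|}\ \text{ if }\eps\ge\chi,\qquad
\frac1{\chi\sqrt\eps\,|\log\eps|}\ \text{ if }\chi^2\le\eps\le\chi,\qquad
\frac1{\eps|\log\eps|}\ \text{ if }\eps\le\chi^2 .
\]
The middle regime is seen neither for fixed Lam\'e constants nor for Stokes flow. The classical rate takes over only at $\eps\approx\chi^2$, which for $\chi=10^{-4}$ means a relative gap of order $10^{-8}$. In contrast, by the last part of Theorem \ref{thm1}, the gradient bounds of \cite{BLL1,BLL2} hold with constants independent of $\lambda$. The additional growth lies entirely in the hydrostatic stress, and it is produced by the rolling of one inclusion on the other. The factor $\gamma$ has a different source: when the principal directions are not aligned, twisting about the axis generates a large opening force.
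\end{remark}

\begin{remark}
For $\chi\approx1$, \eqref{est1} gives the bounds of \cite{DLTZ} for hard inclusions with the constant $C^{m+1}m!$, and Theorem \ref{thm2} shows that their blow-up rates are sharp without symmetry. Both theorems remain true for $C^\infty$ boundaries, with $C_m$ in place of $C^{m+1}m!$; see Remark \ref{smooth}.
\end{remark}

The factorial bound has a numerical consequence. For the scalar analogue of \eqref{main}, the error analysis of integral equation methods for general shapes in three dimensions is listed as open in \cite{LLLZ}. For elasticity we prove the following; the method is specified in Section \ref{sec5}.

\begin{theorem}\label{thm3}
Let $d=3$, let $\partial D$ and $\varphi$ be analytic, and let $\int_{\partial D}\varphi\cdot\vec n=0$. The single layer Galerkin method with piecewise polynomials of degree $J\ge1$ on a geometrically graded surface mesh has at most $CJ^2|\log\eps|$ unknowns, and its solution $u_J$ satisfies
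\[
\|\nabla(u-u_J)\|_{L^2(D)}+\chi^{-1/2}\|\dv(u-u_J)\|_{L^2(D)}\le C\eps^{-1}e^{-J}.
\]
Here $C$ is independent of $J$, $\eps\in(0,\eps_0)$ and $\chi\in(0,1]$.
\end{theorem}

Thus accuracy $\eta$ requires $O\big(|\log\eps|\log^2\frac1{\eps\eta}\big)$ unknowns, for every Poisson ratio.

Our proof does not build a hierarchy of auxiliary functions. We first show that the solution is analytic along the neck at the scale $\sqrt\delta$, uniformly in $\chi$. It follows that the vertical mean of $p$ solves a compressible Reynolds equation with a small pointwise error. That scalar equation has a maximum principle, which replaces the one that the system lacks. The equation is known from formal lubrication theory \cite{Cox,MRR}. Vertical averaging was used for the insulated problem by Dong, Li and Yang \cite{DLY}. The reduction to a finite linear system for the rigid motions follows \cite{BLL1}, and analyticity is obtained by the parameter method of Angenent \cite{An}.

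Section \ref{sec2} contains the analysis in the neck. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}. The local analyticity estimate is proved in the Appendix. Constants $c,C$ never depend on $\eps$, $\chi$ or $m$.

We use two classical facts.
\begin{itemize}
\item[(B)] On a bounded Lipschitz domain, every $q\in L^2$ of mean zero equals $\dv\eta$ for some $\eta\in H^1_0$ with $\|\nabla\eta\|_{L^2}\le C\|q\|_{L^2}$. Equivalently, $\|q\|_{L^2}\le C\|\nabla q\|_{H^{-1}}$ for such $q$ \cite[Chapter III]{G}.
\item[(E)] For each $\chi\in[0,1]$, the first two equations of \eqref{sys} with Dirichlet data for $u$ form an elliptic boundary value problem in the sense of \cite{ADN}. Hence the local Schauder estimates, and the analytic estimates of \cite[Chapter 6]{M}, hold at unit scale uniformly in $\chi$.
\end{itemize}
We also use the following inequalities, which are immediate from the definitions and the Cauchy--Schwarz inequality:
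\begin{equation}\label{krel}
\begin{gathered}
c\le k_\omega\le k_W\le Ck_V,\qquad k_\omega^2\le Ck_V,\qquad (\eps+\chi)k_V\le k_W,\\
k_\omega\le C(\eps+\chi)^{-1/2},\qquad k_V\le C\eps^{-3/2}.
\end{gathered}
\end{equation}
Comparing term by term, they give
\begin{equation}\label{decay}
\cS(x')\le C\cR\sqrt{\eps/\delta(x')} .
\end{equation}

\section{New Ingredients: A Scalar Equation in the Neck}\label{sec2}

In this section $R$ is small, $0<\eps\le R^2$, and \emph{constants do not depend on $R$}. The pair $(u,p)$ is smooth on $\overline{\Omega_{2R}}$ and solves \eqref{sys} there, with $u=0$ on the lower face and $u=\psi$ on the upper face. Here $\psi$ is a rigid motion, written as
\begin{equation}\label{psi}
\psi(x)=(W+x_d\,\omega+Tx',\ V-\omega\cdot x'),
\end{equation}
with $V\in\mathbb R$, $W,\omega\in\mathbb R^{d-1}$, and $T$ skew-symmetric. We call its four parts the opening ($V$), sliding ($W$), rolling ($\omega$) and twisting ($T$). If $d=2$, then $T=0$. Put
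\[
\rho=\sqrt\delta,\qquad b(x')=\psi(x',h_1(x')),\qquad \alpha(x')=|V|+\rho(|W|+|\omega|)+\rho^2|T| .
\]

\subsection{Local expansions}
Let $t=(x_d-h_2)/\delta$ and $H(x',t)=h_2+t\delta$. Differentiation in $x_k$ at fixed $t$ is $X_k=\partial_k+(\partial_kH)\partial_d$. With $X=(X_1,\dots,X_{d-1},0)$ and $\Lambda=(-\nabla'H,1)$, we have $\nabla=X+\Lambda\partial_d$. Hence $\partial_d\partial_iu=X_i\partial_du+\Lambda_i\partial_d^2u$, and \eqref{sys} gives
\begin{equation}\label{alg}
(\Lambda\cdot\Lambda)\partial_d^2u+\Lambda\,\partial_dp=-Xp+r_1,\qquad \Lambda\cdot\partial_d^2u-\chi\,\partial_dp=r_2 .
\end{equation}
Here $r_1,r_2$ are linear in $X\nabla u$, with coefficients polynomial in $\Lambda$. In particular,
\begin{equation}\label{dp}
(1+\chi)(\Lambda\cdot\Lambda)\,\partial_dp=-\Lambda\cdot Xp+\Lambda\cdot r_1-(\Lambda\cdot\Lambda)r_2 .
\end{equation}
So $Z=(\nabla u,p)$ satisfies
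\begin{equation}\label{first}
\partial_dZ=\sum_{k<d}\mathsf B_k(\Lambda,\chi)\,X_kZ,
\end{equation}
where the matrices $\mathsf B_k$ are holomorphic and bounded for $\Lambda$ near $e_d$, uniformly in $\chi$.

Fix $z\in B_R'$ and evaluate $\rho$ and $\alpha$ at $z$. Since $|z|\le C\rho$, there is a small $c_0$ such that $|\delta-\rho^2|\le\rho^2/2$, $|H|\le C\rho^2$ and $|\nabla'H|\le C\rho$ on the complex ball $|x'-z|<2c_0\rho$. Define
\[
N(z)=\frac{\alpha}{\rho^4}+\sup_{|x'-z|<c_0\rho}\Big(|p|+\frac{|\nabla u|}\rho\Big),
\]
the supremum being over points of the neck. We write $f=\cO(Y)$ if, for each $t\in[0,1]$, the function $x'\mapsto f(x',H(x',t))$ extends holomorphically to $|x'-z|<c\rho$ and is bounded there by $CY$. The constant $c$ may decrease finitely many times. By Cauchy's inequality, $f=\cO(Y)$ implies $Xf=\cO(Y/\rho)$.

\begin{prop}\label{analytic}
We have $p=\cO(N)$ and $\nabla u=\cO(\rho N)$.
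\end{prop}

The proof is in the Appendix. Let $P(x')$ be the mean of $p$ over the vertical segment at $x'$. Put $\delta_0=\eps+\frac12x'\cdot Kx'$, $\bar K=\frac12(K_1-K_2)$, and
\[
\cL P=\chi\delta_0P-\tfrac1{12}\dv(\delta_0^3\nabla P),\qquad g=V-(\omega+\bar KW)\cdot x'-Tx'\cdot\bar Kx' .
\]

\begin{lemma}\label{reynolds}
We have
\begin{gather}
p=P+\cO(\rho^2N),\qquad P=\cO\Big(\frac{\rho^2N}{\rho^2+\chi}\Big),\label{expp}\\
\nabla u=\Big(\frac b\delta+\big(\tfrac12-t\big)\delta\,(\nabla P,0)\Big)\otimes e_d+\cO(\rho^2N),\label{expu}\\
\cL P=g+\cO(\rho^5N).\label{rey}
\end{gather}
\end{lemma}

\begin{proof}
Proposition \ref{analytic} gives $X\nabla u=\cO(N)$ and $Xp=\cO(N/\rho)$. Since $\Lambda=e_d+\cO(\rho)$ and $Xp$ is horizontal, \eqref{dp} shows that $\partial_dp=\cO(N)$. Hence $p=P+\cO(\rho^2N)$, and \eqref{alg} yields $\partial_d^2u=-(\nabla P,0)+\cO(N)$. Integrating with the boundary values $0$ and $b$, we obtain the formula for $\partial_du$ in \eqref{expu}, and
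\begin{equation}\label{prof}
u=tb+\tfrac12\delta^2t(1-t)(\nabla P,0)+\cO(\rho^4N).
\end{equation}
Also $u=\cO(\rho^3N)$, so $\partial_ku=X_ku-(\partial_kH)\partial_du=\cO(\rho^2N)$ for $k<d$. This proves \eqref{expu}.

Integrating $\dv u=\chi p$ across the neck gives the exact identity
\begin{equation}\label{flux}
\chi\delta P=f+\dv Q,\qquad f=b_d-b'\cdot\nabla h_1,\qquad Q=\int_{h_2}^{h_1}u'\,dx_d .
\end{equation}
Here $f=\cO(\alpha)$ and $Q=\cO(\rho^5N)$, so $\chi\delta P=\cO(\rho^4N)$. Together with $P=\cO(N)$, this proves \eqref{expp}.

By \eqref{prof}, $Q=\frac12\delta b'+\frac1{12}\delta^3\nabla P+\cO(\rho^6N)$. Moreover,
\[
f+\tfrac12\dv(\delta b')=V-\omega\cdot x'-\tfrac12b'\cdot\nabla(h_1+h_2)+\tfrac12\delta\,\omega\cdot\nabla h_1=g+\cO(\rho\alpha).
\]
Thus \eqref{rey} holds with $\delta$ in place of $\delta_0$. Since $\delta-\delta_0=\cO(\rho^3)$ and $\chi\delta P=\cO(\rho^4N)$, replacing $\delta$ by $\delta_0$ changes the left side by $\cO(\rho^5N)$.
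\end{proof}

\subsection{A weighted estimate}
The operator $\cL$ satisfies the maximum principle, and
\begin{equation}\label{bar}
-\dv(\delta_0^3\nabla\delta_0^{-a})=a\,\delta_0^{1-a}\big(\delta_0\tr K+(2-a)|Kx'|^2\big).
\end{equation}
Hence there is $\theta\in(0,1)$ such that $\cL\delta_0^{-a}\ge c\,\delta_0^{2-a}$ for $1\le a\le2+\theta$. Let
\[
E=\sup_{\Omega_{2R}\setminus\Omega_R}\big(|p|+|\nabla u|/\rho\big).
\]

\begin{prop}\label{weighted}
If $R$ is small enough, then $N\le C(\alpha\delta^{-2}+E)$ in $B_R'$.
\end{prop}

\begin{proof}
By increasing $E$ we may assume $E>0$. Put $w=\alpha\delta^{-2}+E$ and
\[
M=\sup_{\Omega_R}\frac{|p|+|\nabla u|/\rho}{w}<\infty .
\]
The values of $w$ on $|x'-z|<c_0\rho(z)$ are comparable, so $N\le C(1+M)w$ in $B_R'$. Since $\rho\le CR$, \eqref{rey} gives
\[
|\cL P|\le C(1+RM)\big(\alpha+\rho^5E/R\big)\quad\text{in }B_R'.
\]
With $\delta_*=\sup_{B_R'}\delta_0\approx R^2$, set
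\[
\bar w=|V|\delta_0^{-2}+(|W|+|\omega|)\delta_0^{-3/2}+|T|\delta_0^{-1}+E\big(2-(\delta_0/\delta_*)^{1/4}\big).
\]
Then $\bar w\approx w$ and $\bar w\ge E$. By \eqref{bar}, used also with $a=-1/4$, we have $\cL\bar w\ge c(\alpha+\rho^5E/R)$. Since $|P|\le E$ for $R\le|x'|<2R$, the maximum principle gives $|P|\le C(1+RM)w$ in $B_{2R}'$.

As $\nabla^2P=\cO(N/\rho^2)$, interpolation gives, for small $s>0$,
\[
\rho|\nabla P(z)|\le Cs^{-1}(1+RM)\,w(z)+CsN(z).
\]
By \eqref{expp} and \eqref{expu}, at points above $z$,
\[
|p|+|\nabla u|/\rho\le|P|+C\alpha\rho^{-4}+C\rho|\nabla P|+C\rho N .
\]
Therefore $M\le Cs^{-1}(1+RM)+C(s+R)(1+M)$. Choosing first $s$ and then $R$ small, we get $M\le C$.
\end{proof}

\begin{corollary}\label{local}
In $\Omega_R$, for all $m\ge0$,
\begin{gather}
|p|\le C\Big(\frac\alpha{\delta(\delta+\chi)}+E\Big),\label{pb}\\
|\nabla u|\le C\Big(\frac{|W|}\delta+\frac{|T|}\rho+\Big(\frac\alpha\delta+\delta E\Big)\Big(1+\frac\rho{\delta+\chi}\Big)\Big),\label{ub}\\
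|\nabla^mZ|\le C^{m+1}m!\,\rho^{-m}Y,\qquad Y:=\frac\alpha{\delta(\delta+\chi)}+\frac{|W|}\delta+\frac{|T|}\rho+E .\label{zb}
\end{gather}
\end{corollary}

\begin{proof}
Lemma \ref{reynolds} and Proposition \ref{weighted} give \eqref{pb}, \eqref{ub} and $Z=\cO(Y)$. Fix $t_0\in(0,1)$ and use the coordinates $(x',x_d-H(x',t_0))$. The derivation of \eqref{first} is algebraic, so it also applies with $H$ frozen at $t_0$. In these coordinates it is a linear system in Cauchy--Kovalevskaya form. Its coefficients are holomorphic and bounded on a ball of radius $c\rho$, and its initial data are bounded there by $CY$. After dilation by $1/\rho$, the Cauchy--Kovalevskaya theorem extends $Z$ holomorphically to a ball of radius $c'\rho$ in $\mathbb C^d$ about $(z,H(z,t_0))$, with bound $CY$. Cauchy's inequalities give \eqref{zb}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

From now on $R$ is small and fixed, constants may depend on it, and $\eps$ is small in terms of $R$.

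\subsection{Decomposition of the solution}
Let
\[
a(v,w)=\int_D\nabla v:\nabla w+\chi^{-1}\dv v\,\dv w .
\]
Let $\cH$ be the space of $v\in H^1_0(D)$ that are rigid on each inclusion. The \emph{relative motion} of such a function is the rigid motion $v|_{D_1}-v|_{D_2}$. Let $\cH_0\subset\cH$ be the subspace on which it vanishes. For a fixed boundary value, $\mu a(v,v)$ differs from $\int_D2\mu|e(v)|^2+\lambda(\dv v)^2$ by a constant. Hence the solution of \eqref{main} is characterized by $a(u,v)=0$ for all $v\in\cH$.

By (B), $\varphi$ has an extension $\Phi$, supported away from the inclusions, with
\[
\|\Phi\|_{H^1}+\chi^{-1}\|\dv\Phi\|_{L^2}\le C\|\varphi\|_\chi .
\]
Let $u_*$ minimize $a(v,v)$ on $\Phi+\cH_0$. Then $\|u\|_{H^1}+\|u_*\|_{H^1}\le C\|\varphi\|_\chi$.

For a rigid motion $\phi$, let $u^\phi\in\cH$ have relative motion $\phi$ and be $a$-orthogonal to $\cH_0$. Let $\ell^\phi=\vartheta\phi$, where $\vartheta=1$ on $D_1$, $\vartheta=0$ on $D_2\cup\partial D$, $\vartheta=t$ in a fixed part of the neck containing $\Omega_{R}$, and $|\nabla\vartheta|\le C$ elsewhere. Then $u^\phi-\ell^\phi\in\cH_0$ and $\|\nabla\ell^\phi\|_{L^1(D)}\le C|\phi|$. We have $u=u_*+u^\psi$, where the relative motion $\psi$ of $u$ is determined by
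\begin{equation}\label{lin}
A(\psi,\phi)=\cF_\varphi(\phi)\quad\text{for all rigid }\phi .
\end{equation}
Here
\begin{equation}\label{AF}
A(\psi,\phi):=a(u^\psi,u^\phi)=a(u^\psi,\ell^\phi),\qquad
\cF_\varphi(\phi):=-a(u_*,\ell^\phi)=-a(\Phi,u^\phi).
\end{equation}

When we apply Section \ref{sec2} to a function that is rigid on the inclusions, we first subtract its rigid motion on $D_2$. The quantities $E$, $N$, $P$ refer to the difference.

\begin{lemma}\label{outer}
Let $v\in H^1(D)$ be rigid on each inclusion and let $q=\chi^{-1}\dv v$. Suppose that $-\Delta v-\nabla q=F$ in $\Omega$, where $F\in H^{-1}(D)$ vanishes in $\Omega_{3R}$. If $R$ is small enough, then
\[
E+\|q\|_{L^2(\Omega\setminus\Omega_{R/2})}\le C\Big(\|v\|_{H^1(D\setminus\Omega_{R/2})}+\|F\|_{H^{-1}(D)}+\Big|\int_\Omega q\Big|+\int_{B_R'}\frac{\alpha\,dx'}{\delta+\chi}\Big).
\]
\end{lemma}

\begin{proof}
Let $Y_0$ be the sum of the first two terms on the right. Let $q_0$ be the mean of $q$ on the connected Lipschitz set $\Omega\setminus\Omega_{R/2}$. By (B), the $L^2$ norm of $q-q_0$ on this set is at most $CY_0$. Also $\chi|q_0|\le CY_0$, since $\chi q=\dv v$. Applying (E) to $(v,q-q_0)$, with the constant source $\chi q_0$ in the divergence equation, gives $E\le|q_0|+CY_0$. By \eqref{pb},
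\[
|\Omega\setminus\Omega_{R/2}|\,|q_0|\le\Big|\int_\Omega q\Big|+C_1\int_{B_R'}\frac{\alpha\,dx'}{\delta+\chi}+C_1|\Omega_R|\,E,
\]
with $C_1$ independent of $R$. For small $R$, the term containing $|q_0|$ on the right is absorbed.
\end{proof}

\begin{lemma}\label{dual}
We have $|\cF_\varphi(\phi)|\le C\|\varphi\|_\chi|\phi|$. For every small $r>0$, and $\eps$ small in terms of $r$, we have $\|u^\phi\|_{H^1(D\setminus\Omega_r)}\le C_r|\phi|$.
\end{lemma}

\begin{proof}
Suppose that $v$ in Lemma \ref{outer} has zero relative motion. Then $\alpha=0$, and Corollary \ref{local} bounds $\nabla v$ and $q$ pointwise in $\Omega_R$. Using the $L^1$ bound for $\nabla\ell^\phi$ there and $L^2$ bounds elsewhere, we obtain
\begin{equation}\label{pair}
|a(v,\ell^\phi)|\le C|\phi|\Big(\|v\|_{H^1(D)}+\|F\|_{H^{-1}(D)}+\Big|\int_\Omega q\Big|\Big).
\end{equation}
Taking $v=u_*$ proves the first claim.

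For the second, put $w=u^\phi-\ell^\phi$ and $Y_1=\|w\|_{H^1(D\setminus\Omega_r)}$. Let $F$ be the $H^1(D\setminus\Omega_r)$ inner product with $w$, and let $v\in\cH_0$ solve $a(v,\cdot)=F$ on $\cH_0$. Then $\|v\|_{H^1}\le C\|F\|_{H^{-1}}\le CY_1$ and $\int_\Omega q=0$. Since $a(v,u^\phi)=0$, estimate \eqref{pair} with $r/3$ in place of $R$ gives
\[
Y_1^2=F(w)=a(v,w)=-a(v,\ell^\phi)\le C_r|\phi|\,Y_1 .\qedhere
\]
\end{proof}

\subsection{The stiffness matrix}
A rigid motion is called \emph{pure} if only one of the four parts in \eqref{psi} is present. The constant field $e_d$ is the unit opening.

\begin{prop}\label{stiff}
The symmetric form $A$ has the following properties.
\begin{itemize}
\item[(i)] $A(\psi,\psi)\ge c\,(k_VV^2+k_W|W|^2+k_\omega|\omega|^2+|T|^2)$, and $A(e_d,e_d)\le Ck_V$.
\item[(ii)] Let $\psi,\phi$ be pure and of unit norm, not both openings and not both slidings. Then $|A(\psi,\phi)|\le Ck_\omega$. If one is a twisting and the other is not an opening, then $|A(\psi,\phi)|\le C$.
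\item[(iii)] If $d=3$ and $\psi$ is a twisting, then for a constant $c_1>0$,
\[
A(\psi,e_d)=-c_1\tr(K^{-1}\bar KT)\log\frac1{\eps+\chi}+O(|T|).
\]
For $T\neq0$, the trace vanishes if and only if $K_1K_2=K_2K_1$.
\end{itemize}
\end{prop}

\begin{proof}
Put $\kappa=\int_{B_R'}\rho(\delta+\chi)^{-1}dx'$. Then $\kappa\le Ck_\omega^{1/2}$, and $\kappa\le C$ if $d\ge3$.

\textbf{Step 1. Coercivity.} Write $L=A(\psi,\psi)^{1/2}$. By the Poincar\'e inequality, the rigid motions of $u^\psi$ on both inclusions are bounded by $CL$. Let $v$ be $u^\psi$ minus its rigid motion on $D_2$. Then $\int_{\Omega_R}|\nabla v|^2+\chi p^2\le CL^2$. Since
\[
\int_{h_2}^{h_1}|\partial_dv|^2dx_d\ge\frac{|b|^2}\delta\ge\frac{|W|^2}{2\delta}-C|\psi|^2,
\]
we get $k_W|W|^2\le CL^2$. In \eqref{flux} we have $|Q|^2\le\delta^3\int|\partial_dv|^2dx_d$. Hence, for $\eta\in C_c^1(B_R')$,
\[
\Big|\int f\eta\Big|\le CL\Big(\int\chi\delta\eta^2+\delta^3|\nabla\eta|^2\Big)^{1/2},\qquad f=V-(\omega+K_1W)\cdot x'+O(\delta|\psi|).
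\]
Choose axes in which $K$ is diagonal, and let $\zeta$ be a radial cutoff equal to $1$ on $B'_{R/2}$. The even function $\eta=\zeta/(\delta_0(\delta_0+\chi))$ gives
\[
k_V|V|\le CLk_V^{1/2}+Ck_\omega|\psi|\le CLk_V^{1/2}.
\]
The function $\eta=\zeta x_i/(\delta_0(\delta_0+\chi))$ satisfies $\int x_i\eta\ge ck_\omega$, and gives
\[
k_\omega|(\omega+K_1W)_i|\le CLk_\omega^{1/2}+C\kappa|\psi|\le CLk_\omega^{1/2}.
\]
As $k_\omega\le k_W$, this proves the lower bound in (i).

\textbf{Step 2. A formula for $A$.} Let $|\psi|=|\phi|=1$, and let $p$ belong to $u^\psi$. By Lemmas \ref{outer} and \ref{dual},
\[
E+\|p\|_{L^2(\Omega\setminus\Omega_{R/2})}\le CE_\psi,\qquad E_\psi:=1+k_\omega|V|+\kappa .
\]
Thus $E_\psi\le Ck_\omega$ in all cases, and $E_\psi\le C$ if $d\ge3$ and $V=0$.

In $\Omega_R$ we have $\partial_d(t\phi)=b_\phi/\delta+O(1)$ and $|\nabla'(t\phi)|\le C/\rho$. Also $\int\partial_dv\,dx_d=b_\psi$, $|\partial_dv|\le C\rho N$, and $|\nabla'v|\le C\rho^2N$ by \eqref{expu}. Finally, $\rho^3N\le C(|V|/\rho+E_\psi)$. Inserting these facts in \eqref{AF}, we find
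\begin{equation}\label{Aform}
A(\psi,\phi)=\int_{B_R'}\frac{b_\psi\cdot b_\phi}\delta\,dx'+\int_{\Omega_R}p\,\dv(t\phi)\,dx+O\Big(E_\psi+|V|\int_{B_R'}\frac{dx'}\rho\Big).
\end{equation}
Since $|\dv(t\phi)|\le C\alpha_\phi/\delta$, estimate \eqref{pb} bounds the second integral by
\begin{equation}\label{pint}
C\int_{B_R'}\frac{\alpha_\psi\alpha_\phi}{\delta(\delta+\chi)}\,dx'+CE_\psi .
\end{equation}
For $\psi=\phi=e_d$, this gives $A(e_d,e_d)\le Ck_V$.

Now let $\psi,\phi$ be pure, neither an opening, and not both slidings. Then $|b_\psi\cdot b_\phi|\le C\delta$, except for a sliding paired with a twisting. In that case the bound is $C\rho$ and $d\ge3$. So the first integral in \eqref{Aform} is bounded. The quantity \eqref{pint} is at most $Ck_\omega$. If a twisting is present, then $d\ge3$ and it is at most $C(1+\kappa)\le C$. This proves (ii) when no opening occurs.

\textbf{Step 3. Coupling with the opening.} Let $V=0$, $|\psi|=1$ and $\phi=e_d$. Then $b_\psi\cdot b_\phi=-\omega\cdot x'$. Its integral against $1/\delta$ is bounded, because $\delta_0$ is even and $|1/\delta-1/\delta_0|\le C/\rho$. As $\dv(te_d)=1/\delta$, formula \eqref{Aform} becomes
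\[
A(\psi,e_d)=\int_{B_R'}P\,dx'+O(E_\psi).
\]
Let $\Pi$ solve $\cL\Pi=1$ in $B_R'$, with $\Pi=0$ on $\partial B_R'$. It is even. Comparison with $C\delta_0^{-2}$ and with $(\chi\delta_0)^{-1}$ gives
\[
0\le\Pi\le\frac C{\delta(\delta+\chi)} .
\]
Integrating its equation gives $\frac1{12}\int_{\partial B_R'}\delta_0^3|\partial_{\vec n}\Pi|\le|B_R'|$. Green's formula and \eqref{rey} now yield
\[
\int P=\int\Pi g+O\Big(E_\psi+\int\Pi\rho^5N\Big).
\]
The linear part of $g$ is odd and drops out. By Proposition \ref{weighted}, therefore,
\begin{equation}\label{open}
A(\psi,e_d)=-\int_{B_R'}\Pi\;Tx'\cdot\bar Kx'\,dx'+O\big(k_\omega(|W|+|\omega|)+E_\psi\big).
\end{equation}
The right side is $O(k_\omega)$, which completes (ii).

\textbf{Step 4. Twisting for $d=3$.} Let $\widetilde\Pi=6(\tr K)^{-1}(\delta_0+\chi)^{-2}$. A direct computation gives
\[
|\cL\widetilde\Pi-1|\le\frac{C\chi}{\delta+\chi}\le C\chi^\theta\delta^{-\theta}.
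\]
By \eqref{bar} with $a=2+\theta$, it follows that $|\Pi-\widetilde\Pi|\le C\chi^\theta\delta^{-2-\theta}+C$. We use this where $\delta\ge\chi$, and the bound $C/(\delta\chi)$ where $\delta<\chi$. The result is $\int|\Pi-\widetilde\Pi|\,|x'|^2dx'\le C$. So $\Pi$ may be replaced by $\widetilde\Pi$ in \eqref{open}, and the substitution $x'=K^{-1/2}y$ gives the formula in (iii).

For a nonzero skew-symmetric $2\times2$ matrix $T$, the trace vanishes exactly when $K^{-1}\bar K$ is symmetric. This means that $K$ and $\bar K$ commute, that is, $K_1K_2=K_2K_1$.
\end{proof}

In every dimension, it follows that $|A(\psi,e_d)|\le C\gamma|T|$ for a twisting $\psi$.

\subsection{Completion of the proof}
\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\|\varphi\|_\chi=1$. By \eqref{lin} with $\phi=\psi$, Lemma \ref{dual} and Proposition \ref{stiff}(i), we have $|\psi|\le C$ and $k_\omega|V|\le Ck_V^{1/2}|V|\le C$.

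If $\phi$ is a sum of some of the four parts of $\psi$, then $A(\phi,\phi)=\cF_\varphi(\phi)-A(\psi-\phi,\phi)$. We take for $\phi$, in turn, the sum of the sliding and rolling parts, the sliding part, and the opening part. Proposition \ref{stiff} gives
\begin{align*}
k_\omega(|W|+|\omega|)&\le C(1+k_\omega|V|+|T|)\le C,\\
k_W|W|&\le C(1+k_\omega|V|+k_\omega|\omega|+|T|)\le C,\\
k_V|V|&\le C\big(1+k_\omega(|W|+|\omega|)+\gamma|T|\big)\le C\gamma .
\end{align*}
Hence $\alpha\le C(\gamma/k_V+\rho/k_\omega+\delta)$. Also
\[
\int_{B_R'}\frac{\alpha\,dx'}{\delta+\chi}\le C\big(k_\omega|V|+\kappa(|W|+|\omega|)+|T|\big)\le C,
\]
so Lemma \ref{outer} gives $E\le C$. Now \eqref{zb} is \eqref{est1}.

Similarly, \eqref{ub} gives
\[
|\nabla u|\le C\Big(\frac1{\eps k_W}+\frac1{\sqrt\eps}+\frac{\gamma}{\eps k_V}+\sqrt\eps\,\cR\Big).
\]
For $d=2,3$, each term is at most $C/(\eps k_W)$, by the table and \eqref{rates}. For the third term in $d=3$ we use $k_W\le Ck_\omega\log(2+\chi/\eps)$ and $k_\omega^2\le C(\eps+\chi)^{-1}$.
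\end{proof}

\section{Lower Bounds without Symmetry}\label{sec4}

We first show that every load on the neck can be produced from the outer boundary.

\begin{lemma}\label{onto}
For small $\eps$ and all $\chi\in(0,1]$, every linear functional $\cF$ on the rigid motions equals $\cF_\varphi$ for some $\varphi$ with $\|\varphi\|_\chi\le C|\cF|$.
\end{lemma}

\begin{proof}
By duality in a finite-dimensional space, it suffices to show that
\[
\sup_{\|\varphi\|_\chi\le1}|\cF_\varphi(\phi)|\ge c|\phi| .
\]
Otherwise there are $\eps_k\to0$, $\chi_k\to\chi_*\in[0,1]$ and unit $\phi_k\to\phi_*$ for which the supremum tends to zero. By Lemma \ref{dual}, a subsequence of $u^{\phi_k}$ converges weakly in $H^1(D\setminus B_r)$, for every $r>0$, to a function $v$. It vanishes on $\partial D$, and it is rigid on the two touching bodies, with relative motion $\phi_*$. Extend $v$ by zero outside $D$. Let $U$ be the complement in $\mathbb R^d$ of the two closed bodies; it is connected.

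Let $\Phi\in C_c^\infty(U)$ and $\varphi=\Phi|_{\partial D}$. The last identity in \eqref{AF} holds for this extension as well. We have $\|\chi_k\varphi\|_{\chi_k}\le C_\Phi$, and $\|\varphi\|_{\chi_k}\le C_\Phi$ if $\dv\Phi=0$. Passing to the limit, we obtain
\[
\int\chi_*\nabla v:\nabla\Phi+\dv v\,\dv\Phi=0\ \text{ for all }\Phi,\qquad\int\nabla v:\nabla\Phi=0\ \text{ if }\dv\Phi=0 .
\]
If $\chi_*>0$, then $v$ solves the Lam\'e system in $U$. If $\chi_*=0$, the first identity shows that $\dv v$ is constant in $U$, hence zero, and the second shows that $v$ locally solves the Stokes system. In both cases $v$ is analytic in $U$ and vanishes outside $D$. So $v=0$ in $U$. Taking traces on the two bodies gives $\phi_*=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The upper bound follows from \eqref{est1} and \eqref{decay}. For the lower bound, consider these relative motions:
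\begin{itemize}
\item[(a)] the opening $e_d/k_V$;
\item[(b)] a rolling with $|\omega|=1/k_\omega$;
\item[(c)] if $d=3$, $K_1K_2\neq K_2K_1$ and $k_\omega$ is large, a unit twisting $\psi_T$ plus the opening $V=-A(\psi_T,e_d)/A(e_d,e_d)$.
\end{itemize}
In case (c), Proposition \ref{stiff} gives $|V|\approx k_\omega/k_V$. In all three cases, that proposition and $k_\omega^2\le Ck_V$ give $|A(\psi,\phi)|\le C|\phi|$ for all $\phi$. By Lemma \ref{onto} and \eqref{lin}, each of these $\psi$ is the relative motion of a solution with $\|\varphi\|_\chi\le C$. For this solution $E\le C$.

Test \eqref{rey} with $\eta(x'/\sqrt\eps)$, where $\eta\in C_c^\infty(B_1')$ is a fixed radial bump or $x_i$ times such a bump. We have $|\cL(\eta(\cdot/\sqrt\eps))|\le C\eps(\eps+\chi)$. Using Proposition \ref{weighted}, we get
\[
|V|+\sqrt\eps\,|\omega+\bar KW|\le C\eps(\eps+\chi)\sup_{B'_{\sqrt\eps}}|P|
+C\big(\sqrt\eps\,|V|+\eps(|W|+|\omega|+|T|)+\eps^{5/2}\big).
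\]
In cases (a) and (b), the last group of terms is absorbed for small $\eps$, by \eqref{krel}. In case (c) it is absorbed once $k_\omega$ exceeds a fixed constant, because $\eps\le C/k_V$ when $d=3$. If $k_\omega$ is below that constant, then $\gamma\le C$ and case (a) suffices. Choosing the best case and normalizing, we obtain a datum with $\|\varphi\|_\chi\le1$ and a point $z\in B'_{\sqrt\eps}$ with $|P(z)|\ge c\cR$.

By convexity, the plane $x_d=0$ does not meet the inclusions. By \eqref{est1} and \eqref{decay},
\[
|p(z,0)-P(z)|\le C\sqrt\eps\,\cR,\qquad |p(x',0)|\le C\cR\sqrt\eps/|x'|\quad\text{for }|x'|<R .
\]
So $|p(z,0)|\ge c'\cR$. Take the $m$-th forward difference of $p(\cdot,0)$ at $z$ with step $L\sqrt\eps\,e_1$. Its modulus is at least $c'\cR-2^mC\cR/(L-1)$, which exceeds $c'\cR/2$ for a suitable $L=L(m)$. For $\eps<\eps_m$, all the points involved lie in $\Omega_R$. Hence
\[
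\|\partial_1^mp\|_{L^\infty(\Omega_R)}\ge c_m\,\eps^{-m/2}\cR .
\]
Since $\tr\sigma=\mu\big(d-(d-2)\chi\big)p$ and $d-(d-2)\chi\ge2$, the theorem follows.
\end{proof}

\section{An Exponentially Convergent Integral Equation Method}\label{sec5}

Let $d=3$ and $\Sigma=\partial D_1\cup\partial D_2\cup\partial D$. In this section the form $a$ is integrated over $\mathbb R^3$. The Kelvin single layer potential $\SL\tau\in\dot H^1(\mathbb R^3)$ is defined by $a(\SL\tau,v)=\int_\Sigma\tau\cdot v$ for all $v\in \dot H^1(\mathbb R^3)$. The trace inequality on each of the three surfaces gives
\begin{equation}\label{sl}
a(\SL\tau,\SL\tau)\le C\|\tau\|_{L^2(\Sigma)}^2,
\end{equation}
with $C$ independent of $\eps$ and $\chi$.

Partition $\Sigma$ into panels whose diameter at $x$ is comparable to $c_2(\sqrt\eps+|x|)$, where $c_2$ is a small fixed constant. There are $O(|\log\eps|)$ panels. On each, take the vector polynomials of degree at most $J$ in two Cartesian coordinates over which the surface is a graph of bounded slope. In the neck these coordinates are $x'$. From each such density, subtract its $L^2$ projections onto the rigid motions on $\partial D_1$ and on $\partial D_2$. The resulting space $\mathcal X_J$ has dimension at most $CJ^2|\log\eps|$. The method is to find $\tau_J\in\mathcal X_J$ such that
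\begin{equation}\label{gal}
\int_\Sigma\eta\cdot\SL\tau_J=\int_{\partial D}\eta\cdot\varphi\qquad\text{for all }\eta\in\mathcal X_J,
\end{equation}
and to set $u_J=\SL\tau_J$. The matrix of this system is positive definite.

\begin{proof}[Proof of Theorem \ref{thm3}]
Extend $u$ outside $D$ by the finite energy solution of \eqref{sys} with boundary value $\varphi$. Then $u=\SL\tau$, where $\tau$ is the jump of $\partial_{\vec n}u+p\vec n$ across $\Sigma$, and $p=0$ in the inclusions. Since $a(u,v)=0$ for $v\in\cH$, the density $\tau$ is orthogonal to the rigid motions on each $\partial D_i$. Since $u$ is rigid on these surfaces, \eqref{gal} also holds with $\tau$ in place of $\tau_J$. Thus $u_J$ is the $a$-orthogonal projection of $u$ onto $\SL\mathcal X_J$. By \eqref{sl},
\[
a(u-u_J,u-u_J)^{1/2}\le C\inf_{\eta\in\mathcal X_J}\|\tau-\eta\|_{L^2(\Sigma)} .
\]

In the neck, Theorem \ref{thm1} shows that $\tau$ is holomorphic in $x'$ on balls of radius $c\sqrt\delta$, with bound $C\cS$. Elsewhere, Lemma \ref{outer}, (B) and (E) show that $\tau$ is holomorphic and bounded on balls of fixed radius, uniformly in $\chi$. If $c_2$ is small, the Taylor polynomial of degree $J$ therefore approximates $\tau$ on each panel with error $Ce^{-J}\cS$ in the neck and $Ce^{-J}$ elsewhere. Subtracting the projections onto the rigid motions does not increase the $L^2$ error. Finally, by \eqref{decay} and \eqref{rates},
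\[
\|\cS\|_{L^2(B_R')}\le C\cR\sqrt{\eps|\log\eps|}\le C\eps^{-1}.\qedhere
\]
\end{proof}

\section{Appendix: Uniform Analyticity along the Neck}

\begin{proof}[Proof of Proposition \ref{analytic}]
Fix $z$, and write $\rho=\rho(z)$, $N=N(z)$ and $\ell=t\psi$. From \eqref{psi},
\begin{equation}\label{lift}
\nabla\ell=\cO(\rho N),\qquad \dv\ell=\psi\cdot\Lambda/\delta=\cO(\rho^2N).
\end{equation}
Let $G$ be the part of the neck over $|x'-z|<c_0\rho/2$. All integrals and $L^2$ norms below are normalized by $|G|$, and $\langle q\rangle$ denotes the mean over $G$.

\textbf{Step 1. Two inequalities.} Test the system with $\zeta_0^2(u-\ell)$, where $\zeta_0(x')$ is supported in $|x'-z|<c_0\rho$, equals $1$ on $G$, and satisfies $|\nabla\zeta_0|\le C/\rho$. We have $|u-\ell|\le C\rho^3N$. Hence every integrand other than $\chi\zeta_0^2p^2$ is bounded by $C\rho^2N^2$, and
\begin{equation}\label{cacc}
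\sqrt\chi\,\|p\|\le C\rho N .
\end{equation}

The map $x\mapsto((x'-z)/\rho,\,x_d/\rho^2)$ takes $G$ onto a domain with uniform Lipschitz character. Solve $\dv\hat\eta=\overline{q-\langle q\rangle}$ there by (B), and put $\eta=(\rho\hat\eta',\rho^2\hat\eta_d)$ on $G$. This preserves the divergence, and $|\nabla\eta|\le C\rho^{-1}|\nabla\hat\eta|$. Therefore
\begin{equation}\label{infsup}
\|q-\langle q\rangle\|\le\frac C\rho\sup\Big\{\Big|\int_Gq\,\dv\eta\Big|:\ \eta\in H^1_0(G),\ \|\nabla\eta\|\le1\Big\}.
\end{equation}

\textbf{Step 2. Localized translations.} Let $\zeta(x')$ be a smooth cutoff, supported in the base of $G$ and equal to $1$ for $|x'-z|<c_0\rho/4$, with $|\nabla^k\zeta|\le C\rho^{-k}$ for $k\le2$. For small $\xi\in\mathbb C^{d-1}$, define
\[
\Psi_\xi(x)=\big(y,H(y,t(x))\big),\qquad y=x'+\rho\,\zeta(x')\,\xi .
\]
This map is holomorphic in $\xi$. Its last component is
\[
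h_2(y)+(x_d-h_2(x'))\,\delta(y)/\delta(x'),
\]
from which we see that $|\nabla\Psi_\xi-I|\le C|\xi|$ and $|\nabla^2\Psi_\xi|\le C|\xi|/\rho$. For real $\xi$, it is a diffeomorphism of $G$ that preserves both faces and is the identity near the lateral boundary.

With $j=\det\nabla\Psi_\xi$, introduce the Piola transform and the transformed gradient,
\[
\mathcal P_\xi v=j\,(\nabla\Psi_\xi)^{-1}\,v\circ\Psi_\xi,\qquad
\nabla_\xi v=\nabla\big(j^{-1}(\nabla\Psi_\xi)v\big)(\nabla\Psi_\xi)^{-1}.
\]
For real $\xi$, we have $\dv\mathcal P_\xi v=j\,(\dv v)\circ\Psi_\xi$ and $\nabla_\xi\mathcal P_\xi v=(\nabla v)\circ\Psi_\xi$. For complex $\xi$ and $v$ vanishing on the lower face, the Poincar\'e inequality gives
\begin{equation}\label{pert}
\|\nabla_\xi v-\nabla v\|\le C|\xi|\,\|\nabla v\| .
\end{equation}
The function $\ell_\xi=\mathcal P_\xi\ell-\ell$ is holomorphic in $\xi$. By \eqref{lift},
\[
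\|\nabla\ell_\xi\|\le C\rho N,\qquad\|\dv\ell_\xi\|\le C\rho^2N .
\]
Moreover $\langle\dv\ell_\xi\rangle=0$ for real $\xi$, hence for all small $\xi$.

For real $\xi$, the pair $u_\xi=\mathcal P_\xi u$, $p_\xi=p\circ\Psi_\xi$ satisfies $u_\xi-u-\ell_\xi\in H^1_0(G)$ and
\begin{equation}\label{xi}
\int_Gj\,\nabla_\xi u_\xi:\nabla_\xi\eta+p_\xi\dv\eta=0\quad(\eta\in H^1_0(G)),\qquad \dv u_\xi=\chi jp_\xi .
\end{equation}
After $p_\xi$ is eliminated, \eqref{pert} shows that this problem is coercive for all complex $|\xi|\le c$, with $c$ independent of $\rho$ and $\chi$. By the Lax--Milgram theorem it has a unique solution, which is holomorphic in $\xi$.

\textbf{Step 3. Uniform bounds.} Put $w=u_\xi-u-\ell_\xi$ and $q=p_\xi-p$. Subtracting the equations at $\xi=0$, we get
\begin{gather}
\Big|\int_Gj\,\nabla_\xi w:\nabla_\xi\eta+q\,\dv\eta\Big|\le C\rho N\|\nabla\eta\|,\label{d1}\\
\dv w=\chi jq+\chi(j-1)p-\dv\ell_\xi .\label{d2}
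\end{gather}
By \eqref{infsup} and \eqref{d1},
\[
\|q-\langle q\rangle\|\le C\big(\rho^{-1}\|\nabla w\|+N\big).
\]
Take $\eta=\bar w$ in \eqref{d1}, insert \eqref{d2}, and take real parts. Since $\dv\ell_\xi$ has mean zero,
\[
\|\nabla w\|^2+\chi\|q\|^2\le C\rho N\|\nabla w\|+C\chi\|p\|\,\|q\|+C\rho^2N\,\|q-\langle q\rangle\| .
\]
With \eqref{cacc}, this yields $\|\nabla w\|+\sqrt\chi\,\|q\|\le C\rho N$, and then $\|q-\langle q\rangle\|\le CN$. Integrating \eqref{d2} gives $\langle jq\rangle=-\langle(j-1)p\rangle$, so $|\langle q\rangle|\le C|\xi|(\|q\|+\|p\|)$. Hence
\begin{equation}\label{unif}
\|\nabla_\xi u_\xi\|\le C\rho N,\qquad\|p_\xi\|\le CN\qquad\text{for }|\xi|\le c .
\end{equation}

\textbf{Step 4. Pointwise bounds.} Where $\zeta=1$ and $\xi$ is real, $(\nabla_\xi u_\xi,p_\xi)$ is the translate of $Z=(\nabla u,p)$ by $\rho\xi$ in the variables $(x',t)$. Cauchy's inequalities in $\xi$ and \eqref{unif} bound the $L^2$ norm of $X^\beta(p,\nabla u/\rho)$ on this region by $C^{|\beta|+1}\beta!\,\rho^{-|\beta|}N$. Apply the Sobolev inequality in $x'$ and sum the Taylor series. We find that $(p,\nabla u/\rho)$ extends holomorphically to $|x'-z|<c\rho$ with values in $L^2(0,1)$, with norm at most $CN$. By \eqref{first}, $\partial_tZ=\delta\sum_k\mathsf B_kX_kZ$ has norm at most $C\rho N$ in the same sense. The embedding $H^1(0,1)\subset L^\infty(0,1)$ completes the proof.
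\end{proof}

\begin{remark}\label{smooth}
If the boundaries are only $C^\infty$, let $f=\cO(Y)$ mean that $|X^\beta f|\le C_\beta Y\rho^{-|\beta|}$ for all $\beta$ on the real ball $|x'-z|<c\rho$. Keep $\xi$ real and differentiate \eqref{xi} at $\xi=0$. Each derivative of $(w,q)$ satisfies a system of the form \eqref{d1}--\eqref{d2}, with data built from lower derivatives. Step 3 then bounds it by induction, which gives Proposition \ref{analytic}. In Corollary \ref{local}, repeated differentiation of \eqref{first} replaces the Cauchy--Kovalevskaya theorem. The rest of Sections \ref{sec2}--\ref{sec4} is unchanged, so Theorems \ref{thm1} and \ref{thm2} hold with constants depending on $m$.
\end{remark}

\end{document}
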